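\documentclass[a4paper, 11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{remarks}{Remarks}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sv}[1]{\langle #1\rangle}

\begin{document}

\title{The existential topology via factorizations}
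\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Caramello's theorem on the existential topology of a
fibred site, in corrected form. The relative Frobenius and Beck--Chevalley
conditions are one condition, applied to the two factorizations of arrows in a
bifibration, and one argument shows that together they are equivalent to the
stability of the existential covers. We prove that transitivity, which the
original statement asserts unconditionally, holds exactly when the fibred site
is open, and that it can fail. Lastly, we give a short proof of the relative
Diaconescu theorem of the same paper.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem on which
O.~Caramello's construction of existential toposes rests (Theorem~5.1
\cite{fibred}).

Let $L$ be a fibred site whose transition functors $L(f)$ have left adjoints
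$\exists_f$. Call a family of arrows in the total category of $L$ a
\emph{cover} if its transpose is a covering family in the fibre. The theorem
states that the covers are the covering families of a Grothendieck topology if
and only if $L$ is \emph{existential}, that is, satisfies relative forms of the
Beck--Chevalley and Frobenius conditions.

This statement needs a correction. Its proof takes for granted that covers are
closed under multicomposition, and this fails for some existential fibred sites
(Example~\ref{ex:counter}). In section~\ref{sec:existential} we prove, for
every $L$ as above, that
\begin{enumerate}[(i)]
\item covers are stable under pullback if and only if $L$ is existential;
\item covers are closed under multicomposition if and only if $L$ is
\emph{open}, that is, the functors $\exists_f$ preserve covering families.
\end{enumerate}
If the covers are only asked to form a coverage, which then generates the
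topology, (i) is the original theorem in both directions and with no added
hypothesis. If they are asked to be all the covering families of a topology,
(ii) identifies exactly the missing hypothesis. We also show that this
hypothesis excludes no topos, since it can always be achieved by enlarging the
topologies on the fibres without changing the generated topology.

From \cite{fibred} we keep the reduction to vertical and horizontal arrows, and
the reading of the two conditions in terms of pullbacks of the arrows
$l\to\exists_f(l)$. The proof given there distinguishes four kinds of pullback,
and computes two sieves separately, in components, to match them with the two
conditions. The simplification is that both conditions speak of commutative
squares with two opposite sides in the right-hand class of a factorization. One
diagonal fill-in then replaces the two computations, and one pasting of squares
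replaces the four cases. Everything else follows from a formula for the
transpose of a composite.

When pullbacks exist, the link between such conditions and the stability of
cocartesian arrows is classical; see the account of the work of B\'enabou and
Moens in \cite{streicher}. A version of Caramello's theorem for fibred
preorders is used in section~5.1 of \cite{wrigley}. Ferguson and Janelidze
(section~1.1 of \cite{FJ}) obtain a pretopology from Frobenius and
Beck--Chevalley conditions for indexed meet-semilattices over a base with
pullbacks, taking closure under multicomposition as an axiom.

Section~\ref{sec:diaconescu}, which is independent of
section~\ref{sec:existential}, treats the other basic result of \cite{fibred},
the classification of morphisms of relative toposes (Theorem~3.3
\cite{fibred}). We deduce it from the classical theorem of Diaconescu and an
elementary fact about cofiltered categories.

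\section{Preliminaries}

\subsection*{Terminology}

A \emph{family} is a family of arrows with a given common codomain. We write
$\sv{U}$ for the sieve generated by a family $U$, and say that $U$
\emph{refines} $V$ if $U\subseteq\sv{V}$. A family is covering for a topology
if the sieve it generates is. Large categories are handled, as usual, in a
larger universe.

In terms of families, the axioms of a Grothendieck topology read as follows.
\begin{enumerate}
\item[(T1)] Each family $\{1_x\}$ is covering, and so is each family refined by
a covering family.
\item[(T2)] \emph{Stability:} if $U$ covers $x$ and $w:z\to x$ is an arrow,
then $w^*\sv{U}$ covers $z$.
\item[(T3)] \emph{Multicomposition:} if $(u_i)_i$ covers $x$ and $(s_{ij})_j$
covers $\dom(u_i)$ for each $i$, then $(u_is_{ij})_{i,j}$ covers $x$.
\end{enumerate}

\subsection{The two factorizations}\label{sec:factorizations}

Let $L:\cC\op\to\CAT$ be an indexed category and $p:\cG(L)\to\cC$ the
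associated fibration. An arrow $(E',l')\to(E,l)$ of $\cG(L)$ is a pair
$(f,\alpha)$ with $f:E'\to E$ and $\alpha:l'\to L(f)(l)$. Suppose that each
$L(f)$ has a left adjoint $\exists_f$, with unit $\eta_f$. We take $L(1_E)$ and
$\exists_{1_E}$ to be identities, and identify $L(E)$ with the fibre over $E$.

We call the arrows $(1,\alpha)$ \emph{vertical}, the arrows $(f,1)$
\emph{horizontal}, and the arrows $(f,\eta_f(l)):l\to\exists_f(l)$ \emph{unit
arrows}. Horizontal arrows are cartesian. Unit arrows are cocartesian, because
arrows $l\to L(f)L(g)(z)$ correspond to arrows $\exists_f(l)\to L(g)(z)$
(cf.\ Lemma~9.1.2 \cite{jacobs}). Every arrow $u=(f,\alpha)$ factors as
\[
u=\overline{u}\,\kappa_u ,
\]
where $\kappa_u$ is a unit arrow over $f$ and the vertical arrow $\overline{u}$
is the transpose of $\alpha$. It also factors as $(f,1)(1,\alpha)$.

\emph{Throughout, $\cM$ denotes either the class of vertical arrows or the
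class of horizontal arrows.} Thus every arrow has an \emph{$\cM$-factorization}
$me$ with $m\in\cM$, where $e$ is a unit arrow in the first case and a vertical
arrow in the second.

Both factorizations have the familiar \emph{diagonal property}: if $ws=te$,
with $e$ as above and $w\in\cM$, there is an arrow $s'$ with $s'e=s$ and
$ws'=t$. Indeed, in the first case $e$ is cocartesian and $p(s)=p(t)p(e)$, so
there is $s'$ over $p(t)$ with $s'e=s$. The arrows $ws'$ and $t$ lie over
$p(t)$ and have the same composite with $e$, so they are equal. The second
case, where $w$ is cartesian and $e$ is vertical, is dual.

\section{The existential topology}\label{sec:existential}

A \emph{fibred site} over $\cC$ is an indexed category $L$ whose fibres are
small-generated sites $(L(E),J^L_E)$ and whose transition functors are
morphisms of sites. All we need for Theorem~\ref{thm:main} is that the
transition functors preserve covering families; in particular, no limits are
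assumed to exist, and a topology on $\cC$ plays no role.

In this section $L$ is a fibred site whose transition functors have left
adjoints.

\begin{defn}[cf.\ Definition~5.1 and Theorem~5.1 \cite{fibred}]\label{def:main}
\leavevmode
\begin{enumerate}[(a)]
\item A family $U$ in $\cG(L)$ with codomain $(E,l)$ is a \emph{cover} if
$\overline{U}=\{\overline{u}\mid u\in U\}$ is $J^L_E$-covering.

\item $L$ is \emph{existential} if it satisfies the following two conditions.

\emph{Relative Frobenius condition.} Given $f:E\to E'$, $l\in L(E)$ and
$\alpha:l'\to\exists_f(l)$, consider the pairs
$(\rho:n\to l,\ \delta:n\to L(f)(l'))$ in $L(E)$ with
$L(f)(\alpha)\,\delta=\eta_f(l)\,\rho$. The transposes $\exists_f(n)\to l'$ of
the arrows $\delta$ form a $J^L_{E'}$-covering family.

\emph{Relative Beck--Chevalley condition.} Given $c:V\to Z$, $d:W\to Z$ and
$l\in L(V)$, consider for each span $(a,b)$ with $ca=db$ the arrow
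\[
\chi_{a,b}:L(a)(l)\xrightarrow{\,L(a)(\eta_c(l))\,}L(a)L(c)\exists_c(l)
\cong L(b)L(d)\exists_c(l).
\]
The transposes $\exists_bL(a)(l)\to L(d)\exists_c(l)$ of these arrows form a
$J^L_W$-covering family.

\item $L$ is \emph{open} if each $\exists_f$ preserves covering families.
\end{enumerate}
\end{defn}

A family of vertical arrows is a cover exactly when it is covering in its
fibre. A single unit arrow is a cover, since its transpose is an identity.

\begin{lemma}\label{lem:compose}
Covers satisfy \textup{(T1)}. The multicomposite of a cover $(u_i)$ with covers
of the objects $\dom(u_i)$ is a cover whenever the functors $\exists_{p(u_i)}$
preserve covering families, and in particular whenever the $u_i$ are vertical.
\end{lemma}

\begin{proof}
Let $u$ and $s$ be composable, and put $f=p(u)$. By the naturality of $\eta_f$,
\[
us=\overline{u}\,\kappa_u\,\overline{s}\,\kappa_s
=\overline{u}\,\exists_f(\overline{s})\,\kappa\,\kappa_s
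\]
for a unit arrow $\kappa$. Since $\kappa\kappa_s$ is cocartesian, it differs
from $\kappa_{us}$ by a vertical isomorphism. Hence, up to an isomorphism of
domains in the fibre,
\begin{equation}\label{eq:compose}
\overline{us}=\overline{u}\circ\exists_f(\overline{s}).
\end{equation}
So transposition preserves refinement, and the two assertions follow from (T1)
and (T3) in the fibre.
\end{proof}

\begin{lemma}\label{lem:squares}
Let $w\in\cM$ and let $u$ be an arrow with the same codomain. Then the sieve
$w^*\sv{u}$ is generated by the family
\[
P_{\cM}(w,u)=\{s\mid ws=um\text{ for some }m\in\cM\}.
\]
Consequently, $L$ is existential if and only if $w^*\sv{\kappa}$ is a cover
whenever $\kappa$ is a unit arrow and $w$ is vertical or horizontal.
\end{lemma}

\begin{proof}
The family is contained in the sieve. Conversely, suppose that $ws=ur$, and let
$r=me$ be the $\cM$-factorization of $r$. A diagonal $s'$ of the square
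$ws=(um)e$ belongs to $P_{\cM}(w,u)$ and satisfies $s=s'e$.

For the second assertion, it suffices to read Definition~\ref{def:main}(b) in
$\cG(L)$. If $\cM$ is the vertical class, $\kappa=(f,\eta_f(l))$ and
$w=(1,\alpha)$, then $P_{\cM}(w,\kappa)$ consists of the arrows $(f,\delta)$ of
the Frobenius condition, with $m=(1,\rho)$. If $\cM$ is the horizontal class,
$\kappa=(c,\eta_c(l))$ and $w=(d,1)$, it consists of the arrows
$(b,\chi_{a,b})$ of the Beck--Chevalley condition, with $m=(a,1)$. So each
condition says that the families $P_{\cM}(w,\kappa)$ are covers, and by (T1) we
may replace these by the sieves they generate.
\end{proof}

\begin{thm}[cf.\ Theorem~5.1 \cite{fibred}]\label{thm:main}
Let $L$ be a fibred site over a category $\cC$ whose transition functors have
left adjoints. Then:
\begin{enumerate}[(i)]
\item covers are stable under pullback if and only if $L$ is existential;
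\item covers are closed under multicomposition if and only if $L$ is open.
\end{enumerate}
Hence the covers are the covering families of a Grothendieck topology on
$\cG(L)$, the \emph{existential topology}, if and only if $L$ is existential
and open.
\end{thm}

\begin{proof}
(i) Unit arrows are covers, so stability implies that $L$ is existential by
Lemma~\ref{lem:squares}.

Conversely, let $L$ be existential, $U$ a cover of $x$, and $w:z\to x$ an
arrow. Since $w$ is a composite of a vertical and a horizontal arrow, we may
assume that it lies in one of the two classes $\cM$. There is a vertical cover
$T$ of $z$ such that each $t\in T$ satisfies $wt=\overline{u}w'$ for some
$u\in U$ and $w'\in\cM$: take the pullback of $\sv{\overline{U}}$ in the fibre
if $w$ is vertical, and $L(p(w))(\overline{U})$ if $w$ is horizontal. By
Lemma~\ref{lem:squares}, $w'^*\sv{\kappa_u}$ is a cover of $\dom(t)$. For each
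arrow $s$ in it we have a commutative diagram
\[
\begin{tikzcd}
\cdot \ar[r,"s"] \ar[d] & \cdot \ar[r,"t"] \ar[d,"w'"] & z \ar[d,"w"]\\
\cdot \ar[r,"\kappa_u"'] & \cdot \ar[r,"\overline{u}"'] & x
\end{tikzcd}
\]
whose bottom row is $u$, so that $ts\in w^*\sv{U}$. By
Lemma~\ref{lem:compose}, the arrows $ts$ form a cover, and hence so does
$w^*\sv{U}$.

(ii) Openness is sufficient by Lemma~\ref{lem:compose}. Conversely, let $R$ be
a covering family of $l$ in a fibre. By \eqref{eq:compose}, the multicomposite
of the unit arrow $l\to\exists_f(l)$ with $R$ has transpose $\exists_f(R)$. So
if it is a cover then $\exists_f(R)$ is covering.

The last assertion follows, as (T1) always holds.
\end{proof}

\subsection{The role of openness}

The following example shows that openness cannot be omitted, even for finite
posets with finite limits and subcanonical topologies.

\begin{ex}\label{ex:counter}
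Let $\cC$ be the poset $\{0<1\}$ and let $L$ be constant at the Boolean algebra
$\{\bot,x,y,\top\}$. Give $L(1)$ the trivial topology and $L(0)$ the canonical
one. The identity functor $L(1)\to L(0)$ is a morphism of sites, and all the
left adjoints are identities. Each family in Definition~\ref{def:main}(b)
contains an identity arrow: take $(\rho,\delta)=(\alpha,1)$ in the first
condition, and the span with vertex $0$ in the second. So $L$ is existential.

The arrow $(0,\top)\to(1,\top)$ is a cover, and so is the pair of arrows from
$(0,x)$ and $(0,y)$ to $(0,\top)$. Their multicomposite has transpose
$\{x\to\top,\ y\to\top\}$, which is not covering for the trivial topology.
Thus the covers are not the covering families of any Grothendieck topology.
\end{ex}

Nevertheless, restricting to open fibred sites loses none of the topologies
that covers can generate.

\begin{prop}\label{prop:generated}
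Let $K$ be the topology on $\cG(L)$ generated by the covers. For each $E$, the
$K$-covering families of arrows of $L(E)$ define a topology
$K_E\supseteq J^L_E$. With these topologies $L$ is an open existential fibred
site, and its existential topology is $K$.
\end{prop}

\begin{proof}
The $K_E$ inherit (T1) and (T3) from $K$. Let $R$ be a vertical family on $x$
and $w:z\to x$ an arrow. If $w$ is vertical then, by Lemma~\ref{lem:squares},
$w^*\sv{R}$ is generated by the corresponding pullback sieve in the fibre; this
gives (T2). If $w=(d,1)$ then $w^*\sv{R}$ is generated by $L(d)(R)$, since
$L(d)(r)$ is a pullback of $r$ along $w$ for each $r\in R$; so the transition
functors preserve the new covering families. Small generation and the other
conditions on a morphism of sites persist when topologies are enlarged. We thus
have a fibred site.

Any family $U$ in $\cG(L)$ refines $\overline{U}$, and is the multicomposite of
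$\overline{U}$ with the $K$-covering arrows $\kappa_u$. So $U$ is $K$-covering
if and only if $\overline{U}$ is. The covers of the new fibred site are
therefore the $K$-covering families, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}[(a)]
\item If $L$ is existential, open or not, the covers form a coverage by
Theorem~\ref{thm:main}(i). The $K$-sheaves are then exactly the presheaves
satisfying the sheaf condition for covers (cf.\ Proposition~C2.1.9
\cite{elephant}).
\item If the fibres are frames or toposes with their canonical topologies, then
$L$ is open, because left adjoints preserve joins and epimorphic families. So
the original statement is correct for the fibred sites which \cite{fibred}
attaches to internal locales and to geometric morphisms.
\end{enumerate}
\end{remarks}

\section{Morphisms of relative toposes}\label{sec:diaconescu}

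In this section we prove Theorem~3.3 \cite{fibred}, which extends a result of
Giraud \cite{giraud} and was generalized to sites without finite limits in
\cite{BC}. Like the original proof, ours uses the right adjoint of the
projection to the base and Diaconescu's theorem. It needs neither the
construction of general pullbacks in the total category nor the presentation of
a topos by a comma site.

We use two classical facts about small-generated sites, writing $a_K$ for
sheafification and $l_K:\cD\to\Sh(\cD,K)$ for the canonical functor.
\begin{itemize}
\item \emph{Diaconescu's theorem} (sections VII.7--9 of \cite{MM}; for
small-generated sites, cf.\ IV.4.9.4 of \cite{SGA4}). The assignment
$g\mapsto g^*l_K$ is an equivalence between geometric morphisms
$\cF\to\Sh(\cD,K)$ and flat functors $H:\cD\to\cF$ which are \emph{continuous},
that is, send covering families to epimorphic families. Such functors preserve
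the finite limits which exist in $\cD$. A functor $H$ is flat as soon as all
the categories $(X\downarrow H)$ are cofiltered, since the filtering conditions
then hold without passing to a cover.
\item The geometric morphism $C_p$ induced by a comorphism of sites
$p:(\cD,K)\to(\cC,J)$ satisfies $C_p^*l_J(c)\cong a_K\Hom_{\cC}(p(-),c)$,
naturally in $c$ (section III.2 of \cite{SGA4}).
\end{itemize}

The next lemma is well known (cf.\ Tag 05XF of \cite{kerodon}).

\begin{lemma}\label{lem:cofiltered}
If a fibration has a cofiltered base and cofiltered fibres, then its total
category is cofiltered.
\end{lemma}

\begin{proof}
The total category is non-empty. Given two objects, pull them back to a common
fibre along a span in the base, and choose a span in that fibre. Given two
parallel arrows, we may assume, after precomposing with a cartesian arrow, that
they lie over the same arrow of the base. They then factor through the same
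cartesian arrow by two vertical arrows, which can be equalized in their fibre.
\end{proof}

For a functor $A:\cC\to\cF$ to a topos, the projection
$(1_{\cF}\downarrow A)\to\cC$ is a fibration with fibres $\cF/A(c)$, whose
cartesian arrows are the pullback squares. A family in $(1_{\cF}\downarrow A)$
is declared covering if its image under the projection to $\cF$ is epimorphic.

\begin{thm}[Theorem~3.3 \cite{fibred}]\label{thm:diaconescu}
Let $(\cC,J)$ be a small-generated site with finite limits, and $\bD$ a
$\cC$-indexed category whose fibres have, and whose transition functors
preserve, finite limits. Let $(\cG(\bD),K)$ be a small-generated site such that
$K$ contains the Giraud topology, that is, such that $p:\cG(\bD)\to\cC$ is a
comorphism of sites. Let $f:\cF\to\Sh(\cC,J)$ be a geometric morphism, and put
$A=f^*l_J$. Then the following categories are equivalent:
\begin{enumerate}[(i)]
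\item geometric morphisms $g:\cF\to\Sh(\cG(\bD),K)$ equipped with an
isomorphism $C_p\,g\cong f$, with the natural transformations of inverse images
compatible with these isomorphisms;
\item morphisms of fibrations $B:\cG(\bD)\to(1_{\cF}\downarrow A)$ over $\cC$
which preserve covering families and the finite limits of each fibre, with the
natural transformations over $\cC$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\tau(c)$ be the terminal object of $\bD(c)$. An object $z$ has exactly one
arrow to $\tau(c)$ over each arrow $p(z)\to c$. So $p\dashv\tau$, with a
vertical unit $\nu$, and $C_p^*l_J\cong l_K\tau$. By Diaconescu's theorem, (i)
is equivalent to the category of pairs $(H,\theta)$, where
$H:\cG(\bD)\to\cF$ is flat and continuous and $\theta:H\tau\to A$ is
invertible.

In (ii) we may assume that $B$ commutes strictly with the projections, since
isomorphisms lift along a fibration. An arbitrary functor $B$ over $\cC$
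amounts to a functor $H:\cG(\bD)\to\cF$ with a transformation
$\alpha:H\to Ap$. Such transformations correspond, naturally in $H$, to
transformations $\theta:H\tau\to A$, by $\theta_c=\alpha_{\tau(c)}$ and
$\alpha_x=\theta_{p(x)}H(\nu_x)$. Here $B$ preserves the terminal objects of
the fibres if and only if $\theta$ is invertible, and preserves covering
families if and only if $H$ is continuous. Assuming both, it remains to show
that $H$ is flat if and only if $B$ preserves cartesian arrows and pullbacks in
the fibres.

Suppose that $H$ is flat, so that it preserves pullbacks. For a cartesian arrow
$u$, the naturality square of $\nu$ at $u$ is a pullback: by $p\dashv\tau$,
this restates the universal property of $u$. Hence $B(u)$ is cartesian. A
pullback in a fibre, being preserved by all transition functors, is a pullback
in $\cG(\bD)$. Hence $B$ preserves it.

Conversely, suppose that $B$ preserves cartesian arrows and pullbacks in the
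fibres. For $X\in\cF$, consider
\[
q:(X\downarrow H)\to(X\downarrow A),\qquad (x,\xi)\mapsto(p(x),\alpha_x\xi).
\]
This is a fibration. Indeed, given $k:(c,a)\to q(x,\xi)$, choose a cartesian
arrow $u:y\to x$ over $k$. Then $H(y)\cong A(c)\times_{A(p(x))}H(x)$, so the
pair $(a,\xi)$ defines an arrow $\xi':X\to H(y)$. The arrow
$u:(y,\xi')\to(x,\xi)$ is cartesian for $q$, because it is cartesian for $p$
and arrows to $H(y)$ are determined by their two projections.

The fibre of $q$ over $(c,a)$ is $(a\downarrow B_c)$, where
$B_c:\bD(c)\to\cF/A(c)$ is the restriction of $B$. Since $A$ and the $B_c$
preserve finite limits, the base and the fibres of $q$ have finite limits, and
so are cofiltered. By Lemma~\ref{lem:cofiltered}, $(X\downarrow H)$ is
cofiltered. Therefore $H$ is flat.
\end{proof}

\end{document}
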